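\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=2.35cm]{geometry}
\usepackage{enumitem,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\B}{\mathcal B}
\newcommand{\Dom}{\mathcal D}
\newcommand{\Ran}{\mathcal R}
\newcommand{\Ker}{\mathcal N}
\newcommand{\cc}{\mathcal K}
\newcommand{\qn}{\mathcal H_0}
\newcommand{\Xr}{X_{\mathrm r}}
\newcommand{\Xq}{X_{\mathrm q}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
\newcommand{\step}[2]{\par\medskip\noindent\textit{Step #1.} #2\par\smallskip}
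\setlist[enumerate]{leftmargin=3em,itemsep=.3em,topsep=.4em}
\title{A necessary and sufficient condition for pseudo-Fredholmness\\ on Banach and Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Aznay and Chabbabi \cite{AC} disproved Mbekhta's conjecture and gave four conditions which together imply that a bounded operator on a Banach space is pseudo-Fredholm. We weaken each of these conditions and obtain a criterion which is necessary and sufficient on every complex Banach space. It applies to all closed operators, bounded or not. The subspaces $\cc(T)$ and $\cc(T)+\qn(T)$ are only required to be operator ranges, and the two complementability assumptions are replaced by conditions relative to $T$. On Hilbert spaces it follows that Mbekhta's two conditions imply pseudo-Fredholmness exactly when $\cc(T)$ and $\cc(T)+\qn(T)$ are operator ranges. We also characterize pseudo-B-Fredholm and pseudo-B-Weyl operators by dimensions and codimensions alone, with no closedness assumption on the subspaces involved. Examples show that none of the four new conditions can be omitted.
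\end{abstract}

\section{Introduction and preliminaries}
Throughout, $X$ is a complex Banach space and $T$ is a closed linear operator in $X$ with domain $\Dom$, kernel $\Ker(T)$ and range $\Ran(T)$. The domain need not be dense. It carries the graph norm $\|x\|_T=\|x\|+\|Tx\|$. For a subspace $Z$ of $X$ we write
\[
 T(Z)=\{Tx:x\in Z\cap\Dom\},\qquad T^{-1}(Z)=\{x\in\Dom:Tx\in Z\}.
\]
The space of bounded operators from $Y$ to $Z$ is $\B(Y,Z)$, and $\B(Y)=\B(Y,Y)$.

A closed operator $S$ is \emph{semi-regular} when its range is closed and its kernel lies in $\Ran^\infty(S)=\bigcap_n\Ran(S^n)$. A \emph{generalized Kato decomposition} of $T$ is a decomposition $X=\Xr\oplus\Xq$ into closed subspaces such that $\Xq\subseteq\Dom$, $T(\Xr)\subseteq\Xr$, $T(\Xq)\subseteq\Xq$, the restriction of $T$ to $\Xr$ is semi-regular, and the restriction to $\Xq$ is quasinilpotent. If one exists, $T$ is \emph{pseudo-Fredholm} \cite{Mbekhta}. If the semi-regular part is moreover Fredholm (respectively, Fredholm of index zero), $T$ is \emph{pseudo-B-Fredholm} (respectively, \emph{pseudo-B-Weyl}). By Kato's decomposition of Fredholm operators \cite{Kato}, this agrees with the usual definitions.

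A numerical sequence is \emph{exponentially bounded} if it is $O(b^n)$ for some $b$. A \emph{chain} for $x\in X$ is a sequence $(x_n)_{n\ge0}$ with $x_0=x$, $x_{n+1}\in\Dom$ and $Tx_{n+1}=x_n$. The analytic core $\cc(T)$ consists of the vectors having a chain with exponentially bounded norms. The quasinilpotent part $\qn(T)$ consists of the vectors $x$ such that $T^nx$ is defined for all $n$ and $\|T^nx\|^{1/n}\to0$. We abbreviate $\qn=\qn(T)$ and
\[
 K=\cc(T),\qquad L=\cc(T)+\qn(T),\qquad A=\cc(T)\cap\Ker(T),\qquad M=\Ran(T)+\qn(T).
\]
The definitions give
\begin{equation}\label{eq:basic}
 T(K)=K,\qquad T^{-1}(\qn)=\qn,\qquad T^{-1}(L)=L\cap\Dom,\qquad M=\Ran(T)+L .
\end{equation}

Mbekhta \cite[p.~261]{Mbekhta} conjectured that a Hilbert-space operator is pseudo-Fredholm as soon as $A$ and $M$ are closed. Aznay and Chabbabi \cite{AC} showed that this is false. In the positive direction, they proved \cite[Theorem~3.1]{AC} that $T\in\B(X)$ is pseudo-Fredholm if
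\[
\begin{array}{ll}
 \textup{(C1)}\ K\text{ is closed},\qquad&\textup{(C3)}\ A\text{ is complemented in }X,\\
 \textup{(C2)}\ L\text{ is closed},&\textup{(C4)}\ M\text{ is complemented in }X.
\end{array}
\]
Hence a bounded operator on a Hilbert space is pseudo-Fredholm if and only if $K$, $L$ and $M$ are closed. On Banach spaces, (C3) and (C4) are not necessary: they force the semi-regular part to have complemented kernel and range, and so they already fail for some surjective operators and some isometries. Moreover, by \cite[Theorem~5.5]{AC}, no criterion on Banach spaces can depend only on $K$, $\qn$ and the kernels and ranges of the powers of $T$.

Our main result, Theorem~\ref{th:main}, weakens all four assumptions and turns the implication into an equivalence. In (C1) and (C2), ``closed'' becomes ``operator range''. In (C3) and (C4), the subspaces $A$ and $M$ are required to be closed, and their complements are replaced by operator ranges $E$ and $G$ such that
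\[
 E\cap A=\{0\},\quad T^{-1}(E)\subseteq E+A,\quad \qn\subseteq E+K;
 \qquad G+M=X,\quad G\cap M\subseteq T(G)+K .
\]
Any closed complements of $A$ and $M$ satisfy these relations. Neither $E$ nor $G$ is assumed to be closed or invariant. The relations involve the action of $T$ on $E$ and $G$, which is why the obstruction of \cite[Theorem~5.5]{AC} does not apply. The operator $T$ may be unbounded, and nothing is assumed about its resolvent set.

The closest earlier results are the following. For nilpotent summands, Labrousse \cite{Labrousse} used operator ranges to decompose quasi-Fredholm operators on Hilbert spaces, and M\"uller \cite{Muller} treated Banach spaces under two complementability assumptions. The idea of using operator ranges here comes from Labrousse's work. In that setting the subspaces involved are operator ranges automatically, whereas $K$ and $L$ need not be. After \cite{AC}, Aznay, Chabbabi and Zariouh \cite{ACZ1} gave a second proof of the Hilbert-space characterization, by triangular reduction. They showed that pseudo-Fredholm operators form a regularity on Hilbert spaces, but not on all Banach spaces. Closedness assumptions were removed from decompositions such as $X=K\oplus\qn$ in \cite{AC0,ACZ2}. The papers \cite{AC,AC0,ACZ1,ACZ2} concern bounded operators, and we know of no earlier criterion of the present kind that is both necessary and sufficient on Banach spaces.

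We now fix the tools. An \emph{operator range} is a subspace $Z\subseteq X$ which is the range of a bounded operator defined on a Banach space. Equivalently, $Z$ has a complete norm $|\cdot|_Z\ge\|\cdot\|$. Closed subspaces and finite intersections of operator ranges are operator ranges. The space $\qn$ is a Fr\'echet space under the norms $p_m(h)=\sup_{n\ge0}m^n\|T^nh\|$, $m\ge1$; the proof in \cite[Proposition~2.3]{AC0} carries over because $T$ is closed. Clearly
\begin{equation}\label{eq:pm}
 p_r(T^nh)\le m^{-n}p_m(h)\qquad(m\ge r).
\end{equation}
By the closed graph theorem, every inclusion between two of these spaces is continuous.

We use the open mapping theorem in this form: if $\Phi$ is a continuous linear surjection of a Fr\'echet space onto a Banach space and $p$ is a continuous seminorm, there is $c$ such that every $z$ equals $\Phi f$ for some $f$ with $p(f)\le c\|z\|$. All constants $c,C$ are taken to be at least $1$. In particular, let $Z$ be an operator range with $T(Z)=Z$. Then $Z\cap\Dom$ is complete for $|z|_Z+|Tz|_Z$, so there is $c$ such that
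\begin{equation}\label{eq:lift}
 \text{every }z\in Z\text{ equals }Tz'\text{ for some }z'\in Z\cap\Dom\text{ with }|z'|_Z\le c|z|_Z .
\end{equation}
Iteration of \eqref{eq:lift} shows that $Z\subseteq K$.

For an integer $b\ge1$, let $K_b$ be the set of vectors having a chain with $\sup_nb^{-n}\|x_n\|<\infty$, normed by the infimum of these suprema (compare \cite[Proposition~2.1]{AC0}). Each $K_b$ is an operator range, $T(K_b)=K_b$, and $K$ is the increasing union of the $K_b$. Every operator range $Z\subseteq K$ lies in some $K_b$. Indeed, one of the inclusions $Z\cap K_b\to Z$ has nonmeagre range, and is therefore onto.

For $h\in\qn$, and for $x\in K_b$ with a chain $(x_n)$ as above, put
\begin{equation}\label{eq:fg}
 f(\lambda)=\sum_{n\ge0}\lambda^{-n-1}T^nh\quad(\lambda\ne0),\qquad
 g(\lambda)=\sum_{n\ge0}\lambda^nx_{n+1}\quad(|\lambda|<1/b).
\end{equation}
Since $T$ is closed, $(T-\lambda)f(\lambda)=-h$ and $(T-\lambda)g(\lambda)=x$. Note also that $\Ker(T-\lambda)\subseteq K$ for $\lambda\ne0$.

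Finally, we need a theorem of Leiterer \cite[Theorem~3.2.1]{LN}. \emph{Let $Y_1,Y$ be Banach spaces, $U\subseteq\mathbb C$ open, and $\Gamma:U\to\B(Y_1,Y)$ holomorphic with every $\Gamma(\lambda)$ surjective. Then each holomorphic $y:U\to Y$ has the form $y(\lambda)=\Gamma(\lambda)u(\lambda)$ with $u:U\to Y_1$ holomorphic.}

Section~\ref{sec:ranges} determines when Mbekhta's conditions imply that $K$ and $L$ are closed. Section~\ref{sec:main} contains the main theorem and its Hilbert-space form. Section~\ref{sec:BF} treats pseudo-B-Fredholm and pseudo-B-Weyl operators. Section~\ref{sec:banach} gives explicit sufficient conditions and examples on Banach spaces, and Section~\ref{sec:independence} proves that the hypotheses on Hilbert spaces are independent.

\section{On Mbekhta's two conditions and operator ranges}\label{sec:ranges}
We begin with one consequence of each of Mbekhta's conditions.

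\begin{lemma}\label{lem:M}
If $M$ is closed, there is a constant $c$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $z\in M$ equals $Tx+h$ for some $x\in\Dom$ and $h\in\qn$ with $\|x\|_T+\|h\|\le c\|z\|$.
\item For $Z=\qn$ and for $Z=L$, one has $\dist(x,Z)\le c\dist(Tx,Z)$ for all $x\in\Dom$. In particular, $T^{-1}(\overline Z)\subseteq\overline Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (i) is the open mapping theorem for the map $(x,h)\mapsto Tx+h$ from $\Dom\times\qn$ onto $M$. For (ii), let $z\in Z$ and write $Tx-z=Tx'+h$ with $\|x'\|\le c\|Tx-z\|$. Then $T(x-x')=z+h\in Z$, so $x-x'\in Z$ by \eqref{eq:basic}.
\end{proof}

\begin{lemma}\label{lem:A}
Suppose that $A$ is closed. Let $Z$ be an operator range such that $T(Z)=Z$, $A\subseteq Z$, and $\Ker(T-\lambda)\subseteq Z$ for $0<|\lambda|<\varepsilon$. Then $K\cap\qn\subseteq Z$, and there are $m$ and $C'$ such that
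\[
 |x|_Z\le C'p_m(x)\qquad(x\in K\cap\qn).
\]
\end{lemma}
\begin{proof}
Write $|\cdot|=|\cdot|_Z$ and let $c$ be as in \eqref{eq:lift}. The space $A$ is complete for both $\|\cdot\|$ and $|\cdot|$, so these norms are equivalent on $A$. Given $u\in Z\cap\Dom$, choose $u'\in Z\cap\Dom$ with $Tu'=Tu$ and $|u'|\le c|Tu|$. Then $u-u'\in A$, and it follows that $|u|\le C(\|u\|+|Tu|)$ for a constant $C$. Hence
\begin{equation}\label{eq:apriori}
 |u|\le2C\bigl(\|u\|+|(T-\lambda)u|\bigr)\qquad\Bigl(u\in Z\cap\Dom,\ |\lambda|\le\frac1{2C}\Bigr).
\end{equation}

Let $x\in K\cap\qn$. Form $f$ and $g$ as in \eqref{eq:fg}, with $h=x$ and with an exponentially bounded chain for $x$, and put $e=f+g$. Take $0<r<\varepsilon$ such that $r\le1/(2C)$ and $r$ is less than the radius of convergence of $g$. On the circle $|\lambda|=r$ we have $e(\lambda)\in\Ker(T-\lambda)\subseteq Z$. Thus \eqref{eq:apriori} gives $|e(\lambda)|\le2C\|e(\lambda)\|$ and
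\[
 |e(\lambda)-e(\mu)|\le2C\bigl(\|e(\lambda)-e(\mu)\|+|\lambda-\mu|\,|e(\mu)|\bigr).
\]
So $e$ is continuous as a map from the circle into $Z$. Its residue at $0$, computed in $X$, is $x$. Therefore
\begin{equation}\label{eq:residue}
 x=\frac1{2\pi i}\int_{|\lambda|=r}e(\lambda)\,d\lambda\in Z,\qquad
 |x|\le2Cr\max_{|\lambda|=r}\|e(\lambda)\|.
\end{equation}

Now that $x\in Z$, \eqref{eq:lift} provides a chain with $\|x_n\|\le c^n|x|$. Repeat the argument with this chain and with $r=\min\{\varepsilon/2,1/(8Cc)\}$, and fix $m\ge2/r$. On the circle, $\|g(\lambda)\|\le2c|x|$ and $r\|f(\lambda)\|\le2p_m(x)$. By \eqref{eq:residue}, $|x|\le4Cp_m(x)+\frac12|x|$, and we may take $C'=8C$.
\end{proof}

\begin{lemma}\label{lem:Q}
Suppose that $L$ is an operator range and that $K$ is closed in $(L,|\cdot|_L)$. Let $\pi:L\to L/K$ be the quotient map. There is a quasinilpotent operator $Q\in\B(L/K)$ such that $Q\pi x=\pi Tx$ for all $x\in L\cap\Dom$.
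\end{lemma}
\begin{proof}
Since $T(K)=K$ and $\pi(\qn)=L/K$, the formula defines a linear map on all of $L/K$. There are $C,r$ such that $|h|_L\le Cp_r(h)$ on $\qn$. For each $m\ge r$, the open mapping theorem gives $c_m$ such that every $\nu\in L/K$ equals $\pi h$ with $p_m(h)\le c_m\|\nu\|$. By \eqref{eq:pm}, $\|Q^n\nu\|\le Cc_mm^{-n}\|\nu\|$. So $Q$ is bounded, and its spectral radius is at most $1/m$ for every $m\ge r$.
\end{proof}

\begin{theorem}\label{th:closed}
Let $T$ be a closed operator in a Banach space, and suppose that $A$ and $M$ are closed. The following assertions are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $K$ and $L$ are closed;
\item $K$ and $L$ are operator ranges;
\item there are $\varepsilon>0$ and $b$ such that, for $0<|\lambda|<\varepsilon$, the range $\Ran(T-\lambda)$ is closed and $\Ker(T-\lambda)\subseteq K_b$.
\end{enumerate}
\end{theorem}
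\begin{proof}
(b)$\Rightarrow$(a). Apply Lemma~\ref{lem:A} with $Z=K$, and let $m$ be the resulting index. By the open mapping theorem, each $x\in L$ equals $k+h$ with $k\in K$, $h\in\qn$ and $|k|_K+p_m(h)\le C|x|_L$. If $x\in K$, then $h\in K\cap\qn$, and the lemma gives $|x|_K\le CC'|x|_L$. Thus $|\cdot|_K$ and $|\cdot|_L$ are equivalent on $K$. In particular, $K$ is closed in $(L,|\cdot|_L)$ and Lemma~\ref{lem:Q} applies. It remains to show that $L$ is closed in $X$.

Let $y_0\in\overline L\subseteq M$. The open mapping theorem for $\Dom\times L\to M$ yields successively $l_j\in L$ and $y_{j+1}\in\Dom$ with
\[
 y_j=l_j+Ty_{j+1},\qquad |l_j|_L+\|y_{j+1}\|\le c\|y_j\|.
\]
The construction can be continued because $y_{j+1}\in\overline L$, by Lemma~\ref{lem:M}(ii). Since $Q$ is quasinilpotent, the vectors
\[
 s_j=\sum_{i\ge0}Q^i\pi l_{j+i}
\]
are well defined and satisfy $\|s_j\|=O(c^j)$ and $s_j=\pi l_j+Qs_{j+1}$. Choose $h_j\in\qn$ with $\pi h_j=s_j$ and $|h_j|_L+|Th_j|_L=O(c^j)$. Then $k_j=l_j+Th_{j+1}-h_j$ belongs to $K$, $|k_j|_K=O(c^j)$, and
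\[
 y_j-h_j=T(y_{j+1}-h_{j+1})+k_j.
\]
Starting from $u_0=0$, use \eqref{eq:lift} to choose $u_j\in K$ with $Tu_{j+1}=u_j+k_j$ and with $|u_j|_K$ exponentially bounded. Then $(y_j-h_j+u_j)_j$ is an exponentially bounded chain for $y_0-h_0$. Hence $y_0-h_0\in K$ and $y_0\in L$.

\smallskip
(a)$\Rightarrow$(c). Being closed, $K$ equals some $K_b$. This gives the assertion on kernels. By \eqref{eq:fg}, it also gives $L\subseteq\Ran(T-\lambda)$ for $0<|\lambda|<1/b$. Let
\begin{equation}\label{eq:That}
 \widehat T,\ \widehat J:\ \Dom/(L\cap\Dom)\longrightarrow X/L
\end{equation}
be the bounded operators induced by $T$ and by the inclusion. The operator $\widehat T$ is injective and has closed range $M/L$, so it is bounded below. The same is true of $\widehat T-\lambda\widehat J$ for small $\lambda$. For small $\lambda\ne0$, $\Ran(T-\lambda)$ is the preimage in $X$ of the range of $\widehat T-\lambda\widehat J$, and is therefore closed.

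\smallskip
(c)$\Rightarrow$(b). Let $c$ be the constant of Lemma~\ref{lem:M}. We may assume that $\varepsilon\le1/c$, $b>1/\varepsilon$ and $A\subseteq K_b$. Put $Y=\overline L$ and $Y_1=Y\cap T^{-1}(Y)$; the latter is closed in $\Dom$. We claim that $T-\lambda:Y_1\to Y$ is surjective for $0<|\lambda|<\varepsilon$.

Given $y=y_0\in Y$, Lemma~\ref{lem:M} provides $y_{j+1}\in Y\cap\Dom$ and $h_j\in\qn$ with $y_j=Ty_{j+1}+h_j$ and $\|y_{j+1}\|_T+\|h_j\|\le c\|y_j\|$. Then
\[
 y=(T-\lambda)\sum_{j\ge0}\lambda^jy_{j+1}+\sum_{j\ge0}\lambda^jh_j .
\]
The last sum lies in $\overline{\qn}$. This space is contained in $\Ran(T-\lambda)$, because that range is closed and contains $\qn$. Thus $y=(T-\lambda)u$ for some $u\in\Dom$. Moreover,
\[
 \dist(u,L)\le c\dist(\lambda u+y,L)=c|\lambda|\dist(u,L),
\]
so $u\in Y$ and $Tu=\lambda u+y\in Y$. This proves the claim.

We now use a Laurent expansion, as in the study of isolated points of the surjective spectrum in \cite{GMO}. By Leiterer's theorem, $y=(T-\lambda)\sum_{n\in\mathbb Z}\lambda^nu_n$ for $0<|\lambda|<\varepsilon$, with a series converging in $Y_1$. Comparison of coefficients gives $Tu_0=y+u_{-1}$ and $Tu_n=u_{n-1}$ for $n\ne0$. The Cauchy estimates then show that $u_{-1}\in\qn$ and $y+u_{-1}\in K_b$. Hence $Y=K_b+\qn=L$, so $L$ is closed. Finally, $K=K_b+(K\cap\qn)=K_b$ by Lemma~\ref{lem:A} with $Z=K_b$.
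\end{proof}

When $A$ is complemented, the next lemma makes the condition on kernels in (c) easy to check.

\begin{lemma}\label{lem:eigen}
Let $P$ be a bounded projection of $X$ onto $A$. There are $b$ and $\varepsilon>0$ such that $P(\Ker(T-\lambda)\cap K_b)=A$ for $|\lambda|<\varepsilon$. Consequently, $\Ker(T-\lambda)\subseteq K_b$ for every such $\lambda$ for which
\[
 \Ker(T-\lambda)\cap\Ker(P)=\{0\}\qquad\text{or}\qquad\dim\Ker(T-\lambda)\le\dim A<\infty .
\]
\end{lemma}
\begin{proof}
Choose $b$ with $A\subseteq K_b$. There is $C$ such that every $a\in A$ has a chain with $\|a_n\|\le Cb^n\|a\|$; then also $|a_n|_{K_b}\le Cb^n\|a\|$. For $|\lambda|\le1/(2b)$, the vector $e=\sum_{n\ge0}\lambda^na_n$ belongs to $\Ker(T-\lambda)\cap K_b$, and
\[
 |e|_{K_b}\le2C\|a\|,\qquad\|Pe-a\|\le2Cb|\lambda|\,\|P\|\,\|a\|.
\]
For small $\lambda$, uniformly in $a$, the last bound is at most $\frac12\|a\|$. By successive approximation, $P$ maps the Banach space $\Ker(T-\lambda)\cap K_b$ onto $A$. Under either of the two additional assumptions, $P$ is injective on $\Ker(T-\lambda)$, and the last assertion follows.
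\end{proof}

\section{A criterion on Banach spaces and its Hilbert-space form}\label{sec:main}

\begin{theorem}\label{th:main}
A closed operator $T$ in a complex Banach space $X$ is pseudo-Fredholm if and only if the following conditions hold:
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item $K=\cc(T)$ is an operator range;
\item $L=\cc(T)+\qn(T)$ is an operator range;
\item $A=\cc(T)\cap\Ker(T)$ is closed, and there is an operator range $E$ such that
\[
 E\cap A=\{0\},\qquad T^{-1}(E)\subseteq E+A,\qquad\qn(T)\subseteq E+K;
\]
\item $M=\Ran(T)+\qn(T)$ is closed, and there is an operator range $G$ such that
\[
 G+M=X,\qquad G\cap M\subseteq T(G)+K .
\]
\end{enumerate}
In that case $K$ and $L$ are closed.
\end{theorem}

\begin{proof}
\step{1}{The conditions are necessary.}
Let $X=\Xr\oplus\Xq$ be a generalized Kato decomposition with semi-regular part $S$. We recall the standard properties of $S$, with proofs that allow it to be unbounded. Since $\Ran(S)$ is closed, $S$ maps closed subspaces containing $\Ker(S)$ onto closed subspaces. By induction every $\Ran(S^n)$ is closed, and so is $Z=\Ran^\infty(S)$. If $Sx\in\Ran(S^{n+1})$, then $x\in\Ran(S^n)+\Ker(S)=\Ran(S^n)$. Thus $S^{-1}(Z)\subseteq Z$ and $S(Z)=Z$, whence $Z=\cc(S)$. For $x$ in the domain of $S$ and $z\in Z$, we can write $Sx-z=Sx'$ with $\|x'\|\le c\|Sx-z\|$, and then $x-x'\in Z$. So $\dist(x,Z)\le c\dist(Sx,Z)$, and iteration gives $\qn(S)\subseteq Z$.

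A quasinilpotent operator has zero analytic core. Therefore
\begin{equation}\label{eq:spaces}
 K=\cc(S),\qquad L=\cc(S)\oplus\Xq,\qquad A=\Ker(S),\qquad M=\Ran(S)\oplus\Xq,
\end{equation}
and all four spaces are closed. Condition (D3) holds with $E=\Xq$, since $T^{-1}(\Xq)=\Ker(S)\oplus\Xq$. Condition (D4) holds with $G=\Xr$, since $\Xr\cap M=\Ran(S)=T(\Xr)$.

\medskip
From now on assume (D1)--(D4). By Theorem~\ref{th:closed}, $K$ and $L$ are closed. Put $N=L/K$, and let $\pi$ and $Q$ be as in Lemma~\ref{lem:Q}.

\step{2}{From \textup{(D3)} we construct $\sigma\in\B(N,X)$ such that}
\begin{equation}\label{eq:sigma}
 \sigma(N)\subseteq L\cap\Dom,\qquad\pi\sigma=I_N,\qquad T\sigma=\sigma Q .
\end{equation}
By \eqref{eq:basic} and $A\subseteq K\subseteq L$, the relations in (D3) remain true for $E\cap L$. We may thus assume that $E\subseteq L$; then $\pi(E)=N$. Consider the Banach space
\[
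 \mathcal W=\{(e,\nu)\in E\times N:\pi e=Q\nu\}.
\]
We claim that for each $(e,\nu)\in\mathcal W$ there is exactly one $u\in E\cap\Dom$ with
\begin{equation}\label{eq:Psi}
 Tu=e,\qquad\pi u=\nu .
\end{equation}
Choose $h\in\qn$ with $\pi h=\nu$. Then $e-Th\in K$, so $e-Th=Tk$ for some $k\in K\cap\Dom$. Hence $h+k\in T^{-1}(E)$, and $h+k=u+a$ with $u\in E$ and $a\in A$. This $u$ satisfies \eqref{eq:Psi}. Two solutions differ by an element of $E\cap K\cap\Ker(T)=\{0\}$, which proves the claim.

Write $u=\Psi(e,\nu)$. The map $\Psi:\mathcal W\to E$ is linear and has closed graph, so it is bounded. In particular, $V=\Psi(\,\cdot\,,0)$ is a bounded operator on the closed subspace $E\cap K$ of $E$. Define
\[
 \Xq=\bigl\{x\in\qn:\ T^jx\in E\text{ for all }j\ge0,\ \ |T^jx|_E^{1/j}\to0\bigr\}.
\]
This subspace is invariant under $T$. If $x\in\Xq\cap K$, uniqueness in \eqref{eq:Psi} gives $T^jx=VT^{j+1}x$ for all $j$. Then $|x|_E\le\|V\|^j|T^jx|_E\to0$. So $\pi$ is injective on $\Xq$.

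Let $\nu\in N$. By the open mapping theorem, there are $e_j\in E$ with $\pi e_j=Q^j\nu$ and $|e_j|_E\le c\|Q^j\nu\|$, where $c$ does not depend on $\nu$ or $j$. Put
\[
 d_j=\Psi(e_{j+1},Q^j\nu)-e_j\in E\cap K,\qquad x_j=e_j+\sum_{i\ge0}V^id_{j+i}.
\]
Since $Q$ is quasinilpotent, for every $\delta>0$ there is $C_\delta$ with $|e_j|_E+|d_j|_E\le C_\delta\delta^j\|\nu\|$. So the series converge in $E$, and $|x_j|_E\le2C_\delta\delta^j\|\nu\|$ whenever $\delta\|V\|\le\frac12$. Moreover,
\[
 x_j=e_j+d_j+V(x_{j+1}-e_{j+1})=\Psi(x_{j+1},Q^j\nu).
\]
Thus $Tx_j=x_{j+1}$ and $\pi x_0=\nu$. It follows that $x_0\in\Xq$ and that $\|x_0\|\le C\|\nu\|$, with $C$ independent of $\nu$. Hence $\pi:\Xq\to N$ is bijective and has a bounded inverse $\sigma$. The invariance of $\Xq$ gives $T\sigma=\sigma Q$.

\step{3}{From \textup{(D4)} we construct $\Pi\in\B(X,N)$ such that}
\begin{equation}\label{eq:Pi}
 \Pi|_L=\pi,\qquad\Pi Tx=Q\Pi x\quad(x\in\Dom).
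\end{equation}
An \emph{expansion} of $x\in X$ is a sequence of triples $(x_j,g_j,l_j)\in X\times G\times L$, $j\ge0$, such that
\[
 x_0=x,\qquad x_{j+1}\in\Dom,\qquad x_j=g_j+l_j+Tx_{j+1},
\]
and such that $\|x_j\|$, $|g_j|_G$ and $\|l_j\|$ are exponentially bounded. Since $X=G+L+\Ran(T)$, the open mapping theorem shows that every $x$ has an expansion in which these three norms are at most $c^{j+1}\|x\|$. We set
\begin{equation}\label{eq:defPi}
 \Pi x=\sum_{j\ge0}Q^j\pi l_j .
\end{equation}
The series converges for every expansion. To see that its sum depends only on $x$, it is enough, by linearity, to prove that it vanishes when $x=0$.

The pairs $(g',k)\in(G\cap\Dom)\times K$ with $Tg'+k\in G$ form a Banach space under the norm $|g'|_G+\|Tg'\|+\|k\|+|Tg'+k|_G$. By (D4), the map $(g',k)\mapsto Tg'+k$ sends this space onto $G\cap M$, which is closed in $G$. Hence there is $c'$ such that every $g\in G\cap M$ can be written
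\begin{equation}\label{eq:overlap}
 g=Tg'+k,\qquad g'\in G\cap\Dom,\quad k\in K,\quad|g'|_G\le c'|g|_G .
\end{equation}
Given an expansion of $0$, we construct $g_j'\in G$ and $l_j'\in L$ with $x_j=l_j'-g_j'$, starting from $g_0'=l_0'=0$. Once they are chosen for the index $j$, we have
\[
 g_j+g_j'=l_j'-l_j-Tx_{j+1}\in G\cap M .
\]
By \eqref{eq:overlap}, $g_j+g_j'=Tg_{j+1}'+k_j$ with $k_j\in K$ and $|g_{j+1}'|_G\le c'(|g_j|_G+|g_j'|_G)$. Put $l_{j+1}'=x_{j+1}+g_{j+1}'$. Then $Tl_{j+1}'=l_j'-l_j-k_j\in L$. So $l_{j+1}'\in L$ by \eqref{eq:basic}, and
\[
 \pi l_j=\pi l_j'-Q\pi l_{j+1}' .
\]
The sequence $|g_j'|_G$ is exponentially bounded, and hence so is $\|l_j'\|$. Consequently,
\[
 \sum_{j<n}Q^j\pi l_j=-Q^n\pi l_n'\longrightarrow0 .
\]

Thus \eqref{eq:defPi} defines a linear map, with $\|\Pi\|\le\sum_jc^{j+1}\|Q^j\|<\infty$. A vector $x\in L$ has the expansion in which $x_0=l_0=x$ and all other entries vanish, so $\Pi x=\pi x$. If $x\in\Dom$, placing the triple $(Tx,0,0)$ in front of an expansion of $x$ gives an expansion of $Tx$. So $\Pi Tx=Q\Pi x$.

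\step{4}{Any maps satisfying \eqref{eq:sigma} and \eqref{eq:Pi} give a generalized Kato decomposition.}
We have $\Pi\sigma=I_N$. Hence $X=\Xr\oplus\Xq$, where $\Xr=\Ker(\Pi)$ and $\Xq=\sigma(N)$ are closed. The space $\Xq$ lies in $\Dom$, and $T|_{\Xq}$ is similar to $Q$. By \eqref{eq:Pi}, $T(\Xr)\subseteq\Xr$ and $\Xr\cap L=K$. Let $S$ be the restriction of $T$ to $\Xr$, which is a closed operator. Since $\Ker(T)\subseteq L$ and $T(K)=K$,
\[
 \Ker(S)\subseteq\Xr\cap L=K\subseteq\Ran^\infty(S).
\]
Finally, $L=K\oplus\Xq$ gives $M=\Ran(T)+L=\Ran(S)\oplus\Xq$. Therefore $\Ran(S)=M\cap\Xr$ is closed, and $S$ is semi-regular.
\end{proof}

\begin{remark}\label{rem:compare}
Each of (C1)--(C4) implies the corresponding condition (D1)--(D4). Indeed, closed subspaces are operator ranges, a closed complement $E$ of $A$ satisfies $E+A=X$, and a closed complement $G$ of $M$ satisfies $G\cap M=\{0\}$. So Theorem~\ref{th:main} contains \cite[Theorem~3.1]{AC}. By Theorem~\ref{th:closed}, the pair (D1), (D2) may also be replaced by condition (c) of that theorem.
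\end{remark}

On Hilbert spaces we obtain two descriptions of what is missing from Mbekhta's conjecture.

\begin{corollary}\label{cor:hilbert}
For a closed operator $T$ in a complex Hilbert space, the following assertions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $T$ is pseudo-Fredholm;
\item $K$, $L$ and $M$ are closed;
\item $A$ and $M$ are closed, and $K$ and $L$ are operator ranges;
\item $A$ and $M$ are closed and, for all sufficiently small $\lambda\ne0$, the range $\Ran(T-\lambda)$ is closed and $\Ker(T-\lambda)\cap A^\perp=\{0\}$.
\end{enumerate}
\end{corollary}
\begin{proof}
By \eqref{eq:spaces}, (i) implies (ii), and (ii) clearly implies (iii). If (iii) holds, Theorem~\ref{th:main} applies with $E=A^\perp$ and $G=M^\perp$, and gives (i).

Assume (ii). The ranges in (iv) are closed by Theorem~\ref{th:closed}. By \eqref{eq:lift}, $\dist(u,A)\le c\|Tu\|$ for $u\in K\cap\Dom$. So $\|u\|\le c|\lambda|\,\|u\|$ for $u\in\Ker(T-\lambda)\cap A^\perp$ and $\lambda\ne0$, and $u=0$ when $|\lambda|<1/c$. Conversely, (iv) implies condition (c) of Theorem~\ref{th:closed}, by Lemma~\ref{lem:eigen} with $P$ the orthogonal projection. Hence (iv) implies (ii).
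\end{proof}

For bounded $T$, the equivalence of (i) and (ii) is \cite[Corollary~3.2]{AC}. Fixed complements of the spaces $\Ker(T-\lambda)$ occur in the theory of generalized resolvents \cite{Labrousse,Mbekhta} and in the proof of \cite[Theorem~3.1]{AC}. In (iv), only a trivial intersection is required.

\section{Pseudo-B-Fredholm and pseudo-B-Weyl operators without closedness assumptions}\label{sec:BF}
It was conjectured in \cite[p.~202]{AOZ} that pseudo-B-Fredholm operators are characterized by $\dim A<\infty$ and $\codim M<\infty$. This is disproved in \cite{AC}, and \cite[Theorem~4.1]{AC} repairs the statement by adding (C1) and (C2). Condition (iii) below is a repair which involves only dimensions.

\begin{theorem}\label{th:BF}
For a closed operator $T$ in a complex Banach space, the following assertions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $T$ is pseudo-B-Fredholm;
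\item $\dim A<\infty$, $\codim M<\infty$, and $K$ and $L$ are operator ranges;
\item $\dim A<\infty$, $\codim M<\infty$ and, for all sufficiently small $\lambda\ne0$,
\[
 \dim\Ker(T-\lambda)\le\dim A,\qquad\codim\Ran(T-\lambda)<\infty .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
We first note that $M$ is closed if it has finite codimension. The argument is that of \cite[Theorem~2.4]{AC0}. If $F$ is an algebraic complement of $M$, the map $(x,h,f)\mapsto Tx+h+f$ from $\Dom\times\qn\times F$ onto $X$ is open, and the preimage of $M$ is the closed subspace $\Dom\times\qn\times\{0\}$. In the same way, $\Ran(T-\lambda)$ is closed if it has finite codimension.

(i)$\Rightarrow$(iii). Let $S$ be the semi-regular Fredholm part of $T$. By \eqref{eq:spaces},
\begin{equation}\label{eq:dims}
 \dim A=\dim\Ker(S),\qquad\codim M=\dim\bigl(\Xr/\Ran(S)\bigr).
\end{equation}
For $\lambda\ne0$, the operator $T-\lambda$ is invertible on $\Xq$. For small $\lambda$, the stability of Fredholm operators shows that $S-\lambda$ is Fredholm with $\dim\Ker(S-\lambda)\le\dim\Ker(S)$. This gives (iii).

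(iii)$\Rightarrow$(ii). The spaces $A$ and $M$ are closed, and so is $\Ran(T-\lambda)$ for small $\lambda\ne0$. Since $A$ is finite-dimensional, it is complemented, and Lemma~\ref{lem:eigen} gives $\Ker(T-\lambda)\subseteq K_b$ for small $\lambda\ne0$. Now apply Theorem~\ref{th:closed}.

(ii)$\Rightarrow$(i). Both $A$ and $M$ are complemented, so $T$ is pseudo-Fredholm by Theorem~\ref{th:main}. Its semi-regular part is Fredholm by \eqref{eq:dims}, which holds for every generalized Kato decomposition.
\end{proof}

\begin{corollary}
A closed operator $T$ is pseudo-B-Weyl if and only if it satisfies condition \textup{(ii)} or \textup{(iii)} of Theorem~\ref{th:BF} with $\dim A=\codim M$.
\end{corollary}
\begin{proof}
By \eqref{eq:dims}, the index of the semi-regular part is $\dim A-\codim M$.
\end{proof}

\section{The auxiliary subspaces on Banach spaces}\label{sec:banach}
We first give sufficient conditions in which $E$ and $G$ do not appear. Recall that a Banach space $N$ is \emph{injective} if there is $c$ such that every bounded operator $U$ from a subspace of a Banach space into $N$ has an extension to the whole space of norm at most $c\|U\|$. Finite-dimensional spaces and $\ell^\infty$ are examples.

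\begin{corollary}\label{cor:explicit}
Suppose that $A$ and $M$ are closed and that $K$ and $L$ are operator ranges, so that $K$ and $L$ are closed. Then $T$ is pseudo-Fredholm if one of the conditions
\begin{enumerate}[label=\textup{(a\arabic*)}]
\item $A$ is complemented in $\overline{\qn(T)}$;
\item $L/K$ is isomorphic to $\ell^1(\Lambda)$ for some set $\Lambda$
\end{enumerate}
holds together with one of the conditions
\begin{enumerate}[label=\textup{(b\arabic*)}]
\item $M/K$ is complemented in $X/K$;
\item $L/K$ is injective.
\end{enumerate}
In particular, no complementability is needed when $\dim(L/K)<\infty$.
\end{corollary}
\begin{proof}
By Step~4 of the proof of Theorem~\ref{th:main}, it suffices to find maps $\sigma$ and $\Pi$ satisfying \eqref{eq:sigma} and \eqref{eq:Pi}.

Under (a1), let $E$ be a closed complement of $A$ in $\overline{\qn}$. By Lemma~\ref{lem:M}(ii), $T^{-1}(E)\subseteq\overline{\qn}=E+A$. So (D3) holds, and Step~2 gives $\sigma$. Under (b1), let $G$ be the preimage in $X$ of a closed complement of $M/K$. Then $G+M=X$ and $G\cap M=K$. So (D4) holds, and Step~3 gives $\Pi$.

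In the other two cases we use the familiar series for the Sylvester equation; see \cite{DR} and \cite[Lemma~2.1]{ACZ1}. Under (a2), operators on $N=L/K$ lift through bounded surjections, with control of the norm. So there is $\sigma_0\in\B(N,L\cap\Dom)$ with $\pi\sigma_0=I_N$. Starting from $V_{-1}=T\sigma_0-\sigma_0Q\in\B(N,K)$, choose $V_j\in\B(N,K\cap\Dom)$ with $TV_j=V_{j-1}$ and $\|V_j\|\le c\|V_{j-1}\|$. Then $\sigma=\sigma_0-\sum_{j\ge0}V_jQ^j$ satisfies \eqref{eq:sigma}.

Under (b2), extend $\pi$ to $\Pi_0\in\B(X,N)$. The operator $U_{-1}=\Pi_0T-Q\Pi_0\in\B(\Dom,N)$ vanishes on $L\cap\Dom$. Since $\widehat T$ in \eqref{eq:That} is bounded below and $N$ is injective, there are $U_j\in\B(X,N)$, vanishing on $L$, such that $U_jT=U_{j-1}$ on $\Dom$ and $\|U_j\|\le c\|U_{j-1}\|$. Then $\Pi=\Pi_0-\sum_{j\ge0}Q^jU_j$ satisfies \eqref{eq:Pi}.
\end{proof}

In the next two examples, $F$ is a closed uncomplemented subspace of a Banach space $W$, and $q:W\to W/F$ is the quotient map.

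\begin{example}\label{ex:weaker}
Conditions (a1) and (b1) are strictly weaker than (C3) and (C4).

Let $X_1$ be the space of square-summable sequences $(x_j)_{j\in\mathbb Z}$ with $x_j\in W$ for $j\le0$ and $x_j\in W/F$ for $j\ge1$. Put $(S_1x)_1=qx_0$ and $(S_1x)_j=x_{j-1}$ for $j\ne1$. Then $S_1$ is surjective. Its kernel is the copy of $F$ at the index $0$, which is not complemented in $X_1$. Every $x\in\overline{\qn(S_1)}$ has $x_0\in F$. So the coordinate projection at the index $0$ maps $\overline{\qn(S_1)}$ onto $\Ker(S_1)$, and (a1) holds.

Let $X_2$ be the space of square-summable sequences with $x_j\in F$ for $j\le0$ and $x_j\in W$ for $j\ge1$, and put $(S_2x)_j=x_{j-1}$. Then $S_2$ is an isometry, and $\Ran(S_2)=\{x:x_1\in F\}$ is not complemented in $X_2$. We have $\qn(S_2)=\{0\}$ and $\cc(S_2)=\ell^2(\mathbb Z,F)$. In $X_2/\cc(S_2)=\ell^2(\mathbb N,W/F)$, the image of $\Ran(S_2)$ consists of the sequences whose first entry is zero. So (b1) holds.

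The operator $S_1\oplus S_2$, and its direct sum with any quasinilpotent operator, therefore satisfies (a1) and (b1), but neither (C3) nor (C4).
\end{example}

The existence of $E$ cannot be dropped from (D3). Indeed, the operator of \cite[Example~5.3]{AC} satisfies (C1), (C2) and (C4), has $A$ closed, and is not pseudo-Fredholm. The next example shows the same for $G$.

\begin{example}\label{ex:G}
With $S_2$ as above, define $T(x,y)=(S_2x,x_0)$ on $X=X_2\oplus F$. Since $S_2$ is an isometry, $\qn=\Ker(T)=\{0\}\oplus F$. Also $\Ran(T^n)=\{(x,x_1):x\in\Ran(S_2^n)\}$ for $n\ge1$. Hence
\[
 K=\{(x,x_1):x\in\ell^2(\mathbb Z,F)\},\quad A=\{0\},\quad L=\ell^2(\mathbb Z,F)\oplus F,\quad M=\Ran(S_2)\oplus F .
\]
So (C1)--(C3) hold and $M$ is closed.

Suppose that $X=\Xr\oplus\Xq$ is a generalized Kato decomposition. Then $L=K\oplus\Xq$, $\Xq\subseteq\qn$ and $K\cap\qn=\{0\}$, so $\Xq=\{0\}\oplus F$. The projection $P$ onto $\Xq$ along $\Xr$ satisfies $PT=TP=0$. For $w\in W$, let $\delta w\in X_2$ have the entry $w$ at the index $1$ and zeros elsewhere, and define $Rw\in F$ by $P(\delta w,0)=(0,-Rw)$. If $w\in F$, then $(\delta w,w)\in\Ran(T)$, and so $Rw=w$. Thus $R$ is a bounded projection of $W$ onto $F$, a contradiction. Hence $T$ is not pseudo-Fredholm.
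\end{example}

\section{Independence of the four conditions on Hilbert spaces}\label{sec:independence}

\begin{proposition}\label{prop:independent}
For each of the four conditions in Corollary~\ref{cor:hilbert}\textup{(iii)}, there is a bounded operator on a separable Hilbert space which fails that condition and satisfies the other three. Consequently, none of \textup{(D1)--(D4)} can be omitted from Theorem~\ref{th:main}.
\end{proposition}
\begin{proof}
Three of the operators come from \cite{AC}; we write $H$ for the underlying space. The bilateral shift of \cite[Proposition~2.1]{AC} has $A=\{0\}$ and $L=M=H$, and is not pseudo-Fredholm. By Corollary~\ref{cor:hilbert}, its analytic core is not an operator range. The unilateral shift of \cite[Theorem~6.1]{AC} has $K=A=\{0\}$ and $M=H$, and is not pseudo-Fredholm. So its space $L$ is not an operator range. The block operator of \cite[Example~3.4 and Section~6]{AC} has $K=\qn=\{0\}$ and nonclosed range.

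The fourth operator is the adjoint of that block operator. Let $\Delta\in\B(\ell^2)$ be diagonal with entries $1/n$, let $H_1=\ell^2(\mathbb N_0,\ell^2)$, and define on $H=H_1\oplus\ell^2$
\[
 T\bigl((x_0,x_1,\ldots),y\bigr)=\bigl((x_1,x_2,\ldots),\Delta x_0\bigr).
\]
Every vector of $H_1\oplus\{0\}$ has a chain of constant norm, obtained by shifting forward. It follows that
\[
 K=\Ran(T)=H_1\oplus\Ran(\Delta),
\]
which is an operator range. Since $\Ker(T)=\{0\}\oplus\ell^2$, we get $L=M=H$. However, $A=\{0\}\oplus\Ran(\Delta)$ is not closed.

On a Hilbert space, (D3) and (D4) hold exactly when $A$ and $M$, respectively, are closed. This gives the last assertion.
\end{proof}

\begin{center}
\begin{tabular}{lcccc}
\toprule
Operator & $K$ an operator range & $L$ an operator range & $A$ closed & $M$ closed\\
\midrule
Bilateral shift & No & Yes & Yes & Yes\\
Unilateral shift & Yes & No & Yes & Yes\\
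Adjoint block operator & Yes & Yes & No & Yes\\
Block operator & Yes & Yes & Yes & No\\
\bottomrule
\end{tabular}
\end{center}

\begin{remark}
The adjoint block operator shows that (D1) alone does not imply (C1). For closed operators, even (D1)--(D3) together imply neither (C1) nor (C2). To see this, let $T(x,y)=(x+\Delta^{-1}y,y)$ in $\ell^2\oplus\ell^2$, with domain $\Dom=\ell^2\oplus\Ran(\Delta)$. Then $T$ maps $\Dom$ bijectively onto itself, and $T^n(x,y)=(x+n\Delta^{-1}y,y)$ for all $n\in\mathbb Z$. So $A=\qn=\{0\}$, while $K=L=\Dom$ is a nonclosed operator range.
\end{remark}

\end{document}
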